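\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\an}{\mathrm{an}}\newcommand{\inv}{\mathrm{inv}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Spf}{Spf}

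\title{Logarithm maps of algebraic groups over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Zarhin \cite{Z} constructed a functorial logarithm for commutative algebraic groups over complete subfields of $\C_p$. We construct one for \emph{all} algebraic groups over \emph{every} complete non-archimedean field $K$ of characteristic zero, for instance $\C((t))$. Our logarithms are defined compatibly over all complete extensions of $K$ whose residue field is algebraic over that of $K$ and whose value group is torsion over that of $K$ (Theorem 1). This range of extensions cannot be enlarged, even for tori. For a given branch on $K^*$, the logarithms are unique exactly when the residue field is algebraic over a finite field and the value group has rational rank one (Theorem 2). We apply them to N\'eron pairings and to the integration of closed $1$-forms.

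The construction in \cite{Z} depends on the fact that an abelian variety over $\C_p$ is torsion modulo any open subgroup. The integration theories of Coleman \cite{C}, Colmez \cite{Cz}, Berkovich \cite{Be2} and Vologodsky \cite{V} are also built over subfields of $\C_p$. In general this fact fails, and we use three known ideas in its place. The first is the crystalline nature of universal vector extensions \cite{MM}, \cite{AB}; we prove the form that we need, with the help of Drinfeld's lifting argument \cite{Ka}. The second is the injectivity of exact functors, which goes back to Gabriel \cite{Ga}; we need a Galois-equivariant version. The third is to pass to Raynaud's uniformization and subtract periods. Over $\C_p$ this is how abelian and Berkovich--Coleman integrals are compared in \cite{KRZ}. The opposite problem, of choosing functorial exponentials, is treated in \cite{HWZ}.

\section{Local logarithms}

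A \emph{valued field} is a field $L$ of characteristic zero, complete for a non-trivial valuation $v:L^*\to\R$. We put $|a|=e^{-v(a)}$. Extensions and embeddings are required to preserve $v$. We write $O_L$, $\m_L$, $k_L$ for the valuation ring, its maximal ideal and the residue field, and $\Gamma_L=\Q\cdot v(L^*)\subset\R$. From now on $p$ is the characteristic exponent of $k_L$, so $p=1$ in residue characteristic zero.

An extension $L/K$ of valued fields is \emph{almost immediate} if $k_L/k_K$ is algebraic and $\Gamma_L=\Gamma_K$. Finite extensions, the completed algebraic closure and its spherical completion are examples. A \emph{branch} is a homomorphism $\lambda:K^*\to K$ given on $1+\m_K$ by the usual series. Branches exist because $K$ is divisible.

Algebraic groups need not be linear or connected. We write commutative ones additively and identify a vector group with its Lie algebra. Analytic spaces are those of Berkovich. A map between manifolds of $L$-points is called analytic if it is locally given by convergent series.

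Let $D$ be the closed unit disc over $L$, with its additive group law. An \emph{arc} in a separated analytic group $G$ is an analytic homomorphism $\gamma:D\to G$. An arc in an algebraic group is an arc in its analytification. We shall use the following remarks.

\begin{enumerate}
\item If $\gamma(1)$ lies in a Zariski closed subgroup $H$, then $\gamma$ factors through $H$. Indeed, $\gamma^{-1}(H)$ contains $\Z$, and a non-zero function on $D$ has finitely many zeros.
\item The exponential series identifies a small polydisc around $0\in\Lie G$ with a neighbourhood of the identity \cite[Ch.~III]{Bou}. For $X$ in this polydisc, $t\mapsto\exp(tX)$ is an arc with derivative $X$ at $0$.
\item Let $G$ be commutative. Let $G(L)^+$ be the set of $x\in G(L)$ such that $nx=\gamma(1)$ for some $n\ge1$ and some arc $\gamma$. By (2) it is an open subgroup. By (1), applied to $H=0$, the formula
\[ \log^+x=\gamma'(0)/n \]
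defines a homomorphism $G(L)^+\to\Lie G$. It commutes with analytic homomorphisms and with embeddings of valued fields.
\item For a vector group, $G(L)^+=G(L)$ and $\log^+$ is the identity. If $p>1$, then $G(L)^+$ is the group $G(L)_f$ of \cite[III.7.6]{Bou} and \cite{Z}, and $\log^+$ is the logarithm defined there.
\end{enumerate}

\section{Universal vector extensions}

Let $L$ be a valued field, $O=O_L$ and $k=k_L$. A \emph{model} is an extension $\cE$ of an abelian $O$-scheme $\cB$ by a split torus $\cT$. Its universal vector extension
\[ 0\to\cV\to\cP\to\cE\to0 \]
is the pull-back of that of $\cB$. It is functorial and commutes with base change \cite[Ch.~I]{MM}, \cite[\S2.2]{AB}. In particular $\cP$ contains $\cT\times\cV$, and pushing out identifies the linear forms on $\cV$ with $H^1(\cB,\cO)$. Generic fibres are denoted by $E,B,T,P$, special fibres by $\cE_k,\cP_k$, and formal completions along the special fibre by hats. We regard $\cP(O)$ as the group of $L$-points of the analytic generic fibre of $\wh\cP$.

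\begin{lemma}\label{small}
{\rm(a)} The kernel of $\cP(O)\to\cE_k(k)$ lies in $\cP(O)^+$.

{\rm(b)} If $L$ is algebraically closed and $\gamma$ is an arc in $E$, then $\gamma(1)$ lies in the kernel of $\cE(O)\to\cE_k(k)$.
\end{lemma}

\begin{proof}
(a) An element of the kernel is a sum $w+y$, where $w\in\cV(O)$ and $y$ reduces to $0\in\cP_k(k)$. The point $w$ is the end of the arc $t\mapsto tw$. If $p>1$, then $p^ny\to0$. If $p=1$, the formal logarithm and exponential of $\cP$ have coefficients in $O$, so $y$ is the end of the arc $t\mapsto\exp(t\log y)$.

(b) The completed residue field of any point of $D$ has residue field $k$ or $k(s)$. An abelian variety contains no rational curves, so the composite $D\to B^\an\to\cB_k$ takes its values in closed points. The preimages of closed points are open and $D$ is connected. Hence $D$ maps into the residue class of $0$. Near $0\in\cB_k$ choose a section of $\cE\to\cB$ through the origin. Then $\gamma$ differs from the resulting lift of $D\to B^\an$ by a map $D\to T^\an$. The coordinates of this map are units of $L\langle t\rangle$ with constant term $1$, so they are congruent to $1$ modulo $\m_L$.
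\end{proof}

A homomorphism $u:\wh\cP\to\wh\cP'$ of formal groups induces a homomorphism $\bar u:\cE_k\to\cE'_k$, because a semi-abelian variety receives no non-zero homomorphism from $\G_a$.

\begin{lemma}\label{crystal}
The map $u\mapsto\bar u$ gives an isomorphism
\[ \Hom(\wh\cP,\wh\cP')\otimes\Q\cong\Hom(\cE_k,\cE'_k)\otimes\Q. \]
\end{lemma}

\begin{proof}
We work with abelian sheaves on the Zariski site of smooth formal $O$-schemes. An extension of an affine formal group by $\cO$ is given by a symmetric $2$-cocycle $c(x,y)$. We first show that
\begin{equation}\label{ext}
\Hom(\wh\cP,\cO)=0,\qquad p\Ext^1(\wh\cP,\cO)=0.
\end{equation}

For $\wh\cT$, take the constant term in $z$ of the cocycle identity
\[ c(y,z)-c(xy,z)+c(x,yz)-c(x,y)=0. \]
This shows that $c$ is a coboundary. The same operation on the identity $f(xz)=f(x)+f(z)$ gives $f=0$. So $\Hom(\wh\cT,\cO)=\Ext^1(\wh\cT,\cO)=0$.

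Functions on $\wh\cB$ and on $\wh\cB\times\wh\cB$ are constant. Hence $\Hom(\wh\cB,\cO)=0$, and $\Ext^1(\wh\cB,\cO)$ injects into $H^1(\wh\cB,\cO)=H^1(\cB,\cO)$. Additive functions on $\wh\cV$ are linear, since $L$ has characteristic zero. It follows that $\Hom(\wh\cE,\cO)=0$ and that the connecting maps
\[ \Hom(\wh\cV,\cO)\to\Ext^1(\wh\cB,\cO)=\Ext^1(\wh\cE,\cO) \]
are bijective. Thus $\Hom(\wh\cP,\cO)=0$, and $\Ext^1(\wh\cP,\cO)$ injects into $\Ext^1(\wh\cV,\cO)$.

Up to a constant, a symmetric cocycle on $\wh\G_a$ has the form $\sum_{n\ge2}a_n((x+y)^n-x^n-y^n)$ with $a_n\in L$. The greatest common divisor of the $\binom ni$, $0<i<n$, is $1$ or a prime. So $pa_n\in O$ and $a_n\to0$, and $p$ times the cocycle is a coboundary. This proves \eqref{ext}.

For a non-zero $a\in\m_L$, let $\cP'_a$ be the sheaf $\Spf R\mapsto\cP'(R/aR)$. If $p=1$, put $\varpi=a$. If $p>1$, assume that $a$ divides $p^2$ and put $\varpi=p^2$. The terms of degree $n$ of the formal logarithm and exponential of $\cP'$ have coefficients in $\frac1{n!}O$. These series therefore identify the kernel of $\cP'(R)\to\cP'(R/\varpi R)$ with the additive group $(\varpi R)^d$, where $d=\dim P'$. By smoothness we get an exact sequence
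\begin{equation}\label{seq}
0\to\cO^d\to\wh\cP'\to\cP'_\varpi\to0.
\end{equation}
Moreover, the kernel of the surjection $\cP'_\varpi\to\cP'_a$ is killed by a power $q$ of $p$. For $p>1$ this is \cite[Lemma 1.1.2]{Ka}, the ideal $aO/p^2O$ being nilpotent.

Let $f:\cE_k\to\cE'_k$ be given. It lifts to $\cP_k\to\cP'_k$. As $k$ is the direct limit of the rings $O/aO$, this lift comes from a homomorphism $f_a:\wh\cP\to\cP'_a$ for some $a$ as above. Multiplication by $q$ on $\cP'_\varpi$ factors through $\cP'_a$, so $qf_a$ lifts to $\cP'_\varpi$. By \eqref{ext} and \eqref{seq}, $pqf_a$ lifts to $\wh\cP'$. This proves surjectivity.

If $\bar u=0$, then $u$ maps $\cP_k$ into $\cV'_k$. Hence $pu$ vanishes on $\cP_k$. This is clear for $p>1$, and for $p=1$ we have $\Hom(\cP_k,\G_a)=0$ by universality. So $pu$ vanishes modulo some $a$, and $pqu$ vanishes modulo $\varpi$. Now \eqref{seq} and \eqref{ext} give $pqu=0$.
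\end{proof}

Let $\cM(L)$ be the category of models, with morphisms $\Hom(\wh\cP,\wh\cP')\otimes\Q$. For an algebraic closure $\bar K$ of a valued field $K$, let $\cM(\bar K)$ be the direct limit of the $\cM(M)$ over the finite extensions $M\subset\bar K$. Let $\cS(k)$ be the category of semi-abelian varieties over an algebraically closed field $k$, up to isogeny. It is abelian and its objects have finite length.

Suppose that $L=\bar K$, or that $L$ is an algebraically closed valued field. Then \emph{reduction $\cM(L)\to\cS(k_L)$ is an equivalence}. It is fully faithful by Lemma \ref{crystal}. For essential surjectivity, note that every abelian variety over $k_L$ is isogenous to a principally polarized one. The latter lifts by Hensel's lemma, since the moduli scheme with level structure is smooth \cite[Ch.~I]{FC}. An extension by a split torus is given by finitely many points of the dual abelian variety, and these lift as well.

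On $\cM(L)$ we have the additive functors
\[ F(\cE)=\cP(O_L)\otimes\Q,\qquad J(\cE)=\Lie P. \]
The map $F(\cE)\to\cE_k(k)\otimes\Q$ is onto; let $F^+(\cE)$ be its kernel. By Lemma \ref{small}(a), $\log^+$ is a natural transformation $F^+\to J$.

\emph{The functor $J$ is exact.} Indeed, the toric part and the abelian quotient are exact functors from $\cS(k)$ to semisimple subcategories. Hence $\cE\mapsto J(\cT)$ and $\cE\mapsto J(\cB)$ are exact functors on $\cM(L)$. Now apply the nine lemma to the natural exact sequence $0\to J(\cT)\to J(\cE)\to J(\cB)\to0$.

\section{Logarithm maps}

Fix a valued field $K$ and a branch $\lambda$. In Steps 2--4, $\Omega$ is an algebraically closed almost immediate extension of $K$. The letter $N$ denotes the cocharacter group of $T$.

\medskip
{\bf Step 1.} We construct a natural transformation $\ell:F\to J$ on $\cM(\bar K)$ that commutes with $\Gal(\bar K/K)$, equals $\log^+$ on $F^+$, and equals $\lambda$ on $O_K^*$ when $\cE=\G_m$.

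Consider pairs $(F',\ell)$, where $F'\subset F$ is a subfunctor of $\Q$-vector spaces and $\ell:F'\to J$ is linear and natural. We require that $\sigma F'(\cE)=F'(\sigma\cE)$ and $\ell\sigma=\sigma\ell$ for all $\sigma\in\Gal(\bar K/K)$. Our initial pair is
\begin{equation}\label{initial}
F'(\cE)=F^+(\cE)+N\otimes O_K^*\otimes\Q,
\end{equation}
with $\ell=\log^+$ on the first summand and $\ell=1\otimes\lambda$ on the second. The two formulas agree on the intersection $N\otimes(1+\m_K)\otimes\Q$. They are natural because $N\otimes\Q=\Hom(\G_m,\cE)$ in $\cM(\bar K)$. By Zorn's lemma, it suffices to enlarge any pair so that it contains a given $x\in F(\cE)$.

Let $\cE$ and $x$ be defined over a finite Galois extension $M/K$. Put
\[ \cE_1=\prod_{\tau\in\Gal(M/K)}\tau\cE,\qquad x_1=(\tau x)_\tau. \]
Permuting the factors gives isomorphisms $c_\sigma:\sigma\cE_1\to\cE_1$ with $c_\sigma(\sigma x_1)=x_1$. The maps $\xi\mapsto c_\sigma(\sigma\xi)$ define a semilinear Galois action on $J(\cE_1)$ with finite orbits. Let $U$ be the collection of morphisms $u:\cE_1\to\cE'$ such that $ux_1\in F'(\cE')$, and put
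\[ \Xi=\{\xi\in J(\cE_1)\mid u\xi=\ell(ux_1)\text{ for all }u\in U\}. \]

We claim that $\Xi\ne\emptyset$. For $u\in U$, the cokernel map of $u$ kills $ux_1$ and hence $\ell(ux_1)$. As $J$ is exact, $\ell(ux_1)\in uJ(\cE_1)$. Choose $u_0\in U$ with minimal kernel, and $\xi$ with $u_0\xi=\ell(u_0x_1)$. If $u\in U$, then $(u_0,u)\in U$, so $\ker u_0\subset\ker u$. Choose $\xi'$ with $(u_0,u)\xi'=\ell((u_0,u)x_1)$. Then $\xi-\xi'\in J(\ker u_0)$, whence $u\xi=u\xi'=\ell(ux_1)$. Thus $\xi\in\Xi$.

The affine space $\Xi$ is Galois stable, since $U$ is stable under $u\mapsto\sigma u\circ c_\sigma^{-1}$. Averaging over an orbit gives a fixed point $\xi\in\Xi$. Put
\[ F''(\cE')=F'(\cE')+\Hom(\cE_1,\cE')x_1,\qquad \ell(y+ux_1)=\ell(y)+u\xi. \]
This is well defined because $\xi\in\Xi$, and equivariant because $\xi$ is fixed. It is natural, and $x\in F''(\cE)$. So $\ell$ exists. We fix it from now on.

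\medskip
{\bf Step 2.} We pass from $\bar K$ to $\Omega$. A $K$-embedding $j:\bar K\to\Omega$ is bijective on residue fields. It therefore induces an \emph{equivalence} $\cM(\bar K)\to\cM(\Omega)$, and
\[ F(j\cE)=F^+(j\cE)+jF(\cE),\qquad F^+(j\cE)\cap jF(\cE)=jF^+(\cE). \]
Hence there is a unique natural transformation $\ell_\Omega:F\to J$ on $\cM(\Omega)$ such that $\ell_\Omega=\log^+$ on $F^+$ and $\ell_\Omega(jx)=j\ell(x)$. Since $\ell$ is Galois equivariant, $\ell_\Omega$ does not depend on $j$. It follows that
\[ \ell_{\Omega'}(\sigma z)=\sigma\ell_\Omega(z) \]
for every $K$-embedding $\sigma:\Omega\to\Omega'$ of such fields. To see this, write $z=y+u(jx)$ with $y\in F^+$ and $u$ a morphism of $\cM(\Omega)$, and compute $\ell_{\Omega'}$ with the embedding $\sigma j$.

Because $\Gamma_\Omega=\Gamma_K$, the group $\Omega^*/K^*O_\Omega^*$ is torsion. So there is a unique homomorphism $\lambda_\Omega:\Omega^*\to\Omega$ equal to $\lambda$ on $K^*$ and to $\ell_\Omega$ on $O_\Omega^*$. For an $\Omega$-torus $T$ we put $\lambda_T=1\otimes\lambda_\Omega:T(\Omega)\to\Lie T$. It agrees with $\ell_\Omega$ on $\cT(O_\Omega)$.

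\medskip
{\bf Step 3.} A connected commutative $\Omega$-group $G$ is an extension of an abelian variety $B$ by a product $T\times V$ of a torus and a vector group. Call $G$ \emph{good} if $B$ has good reduction. In this case $E=G/V$ is the generic fibre of a model $\cE$. The model is unique and functorial, because homomorphisms and points of abelian schemes extend from $\Omega$ to $O_\Omega$. Universality gives a unique homomorphism $\pi:P\to G$ over $E$, and $\pi$ is the identity on $T$.

Every point of $G(\Omega)$ has the form $\pi y+t+w$ with $y\in\cP(O_\Omega)$, $t\in T(\Omega)$ and $w\in V(\Omega)$. Put
\begin{equation}\label{good}
\log_G(\pi y+t+w)=d\pi\,\ell_\Omega(y)+\lambda_T(t)+w.
\end{equation}
Suppose that $\pi y+t+w=0$. Then $t\in\cT(O_\Omega)$ and $y=-t+w_0$ with $w_0\in\cV(O_\Omega)$ and $\pi w_0=-w$. Since $\ell_\Omega(y)=-\lambda_T(t)+w_0$, the right side of \eqref{good} vanishes. So $\log_G$ is a well defined homomorphism. It commutes with homomorphisms of good groups and with $K$-embeddings, as all its ingredients do.

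Let $\gamma$ be an arc in $G$. By Lemma \ref{small}(b), $\gamma(1)=\pi y+w$ with $y$ reducing to $0$ in $\cE_k$. Hence
\[ \log_G\gamma(1)=d\pi\log^+y+w=\log^+\gamma(1)=\gamma'(0). \]

We also write $\val:G(\Omega)\to N\otimes\Gamma_K$ for the homomorphism $\pi y+t+w\mapsto(1\otimes v)(t)$.

\medskip
{\bf Step 4.} Let $G$ be any connected commutative $\Omega$-group, with linear part $H$ and abelian quotient $A$. Raynaud's uniformization theorem (\cite{R}, \cite{BL1}, \cite{BL2}, \cite[\S6.5]{Be1}) gives an exact sequence
\[ 0\to\Lambda\to E^\an\to A^\an\to0. \]
Here $E$ is a good semi-abelian variety, an extension of $B$ by $T$. The map $E^\an\to A^\an$ is a topological covering, and $\val$ maps $\Lambda$ isomorphically onto a lattice of full rank in $N\otimes\R$. These data are functorial in $A$ and commute with field extensions.

We check that $\wt G=G^\an\times_{A^\an}E^\an$ is a good algebraic group, functorially in $G$. It is an extension of $E^\an$ by $H^\an$. On $T^\an$, both $H^1(\cO)$ and $H^1(\cO^*)$ vanish, and units are constant multiples of characters \cite[\S6.3]{FP}. So over $T^\an$ the extension is given by a $2$-cocycle. Its additive components are coboundaries, by the constant term argument of Lemma \ref{crystal}. Its multiplicative components have the form $a\chi_1(x)\chi_2(y)$, and the cocycle identity makes them constant. The extension therefore splits over $T^\an$, and $\wt G$ is an extension of $B^\an$ by $(H\times T)^\an$.

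By GAGA, torsors under products of $\G_a$ and $\G_m$ on $B^\an$ and on $(B\times B)^\an$ are algebraic, and so are their isomorphisms. Thus $\wt G$ and its group law are algebraic. A homomorphism $G\to G'$ induces an analytic homomorphism $\wt G\to\wt G'$ that respects the linear parts. It is algebraic on these, as is every analytic homomorphism between products of $\G_a$ and $\G_m$. It is then algebraic everywhere, by GAGA again. The same argument shows that the algebraic structure commutes with field extensions. We have $G(\Omega)=\wt G(\Omega)/\Lambda$ and $\Lie G=\Lie\wt G$.

We now make a second and last choice. Let $(e_i)$ be a $\Q$-basis of $\Gamma_K$. The transcendence degree of $K$ over $\Q$ is at least the cardinality of $\R$. So there is a $\Q$-linear map $\iota:\Gamma_K\to K$ for which the $\iota(e_i)$ are algebraically independent over $\Q$. The map $(1\otimes\iota)\val$ induces an isomorphism $\Lambda\otimes K\to N\otimes K$. Indeed, its determinant is the value at $(\iota(e_i))$ of a rational polynomial whose value at $(e_i)$ is not zero. Let $\rho$ be the composite
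\[ \wt G(\Omega)\to E(\Omega)\xrightarrow{(1\otimes\iota)\val}N\otimes K\cong\Lambda\otimes K. \]
It is functorial and restricts to the inclusion on $\Lambda$. Let $\Pi:\Lambda\otimes K\to\Lie G$ be the $K$-linear extension of $\log_{\wt G}|_\Lambda$. For $x\in G(\Omega)$ with lift $\tilde x$, put
\begin{equation}\label{bad}
\log_G(x)=\log_{\wt G}(\tilde x)-\Pi\rho(\tilde x).
\end{equation}
This does not depend on the lift. It is a homomorphism that commutes with homomorphisms of groups and with $K$-embeddings. If $G$ is good, then $\Lambda=0$ and we recover \eqref{good}. Since $D$ is contractible, an arc $\gamma$ in $G$ lifts to an arc $\tilde\gamma$ in $\wt G$. Lemma \ref{small}(b) gives $\rho\tilde\gamma(1)=0$, so $\log_G\gamma(1)=\gamma'(0)$.

If $G$ is commutative with $n$ components, put $\log_G(x)=\frac1n\log_{G^0}(nx)$. The same properties hold.

\medskip
{\bf Step 5.} Let $L/K$ be almost immediate and let $G$ be a commutative $L$-group. The completed algebraic closure $\Omega$ of $L$ is almost immediate over $K$. For $x\in G(L)$, the vector $\log_{G_\Omega}(x)$ is fixed by $\Gal(\bar L/L)$. The fixed field of this group in $\Omega$ is $L$, by Ax's theorem \cite{Ax}. So we obtain a homomorphism $\log_G:G(L)\to\Lie G$. It is inverse to $\exp$ near $0$, hence analytic. It commutes with $K$-embeddings $L\to L'$, since these extend to the completed algebraic closures.

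\medskip
{\bf Step 6.} Let $G$ be an arbitrary algebraic $L$-group. For $x\in G(L)$, let $Z_x$ be the Zariski closure of the group generated by $x$, and put
\[ \log_G(x)=\log_{Z_x}(x)\in\Lie Z_x\subset\Lie G. \]
Any closed commutative subgroup containing $x$ may be used in place of $Z_x$. Hence $\log_G$ is additive on commuting elements. It commutes with $K$-embeddings and with homomorphisms, in particular with conjugation. An arc $\gamma$ factors through $Z_{\gamma(1)}$ by remark (1) of Section 1, so $\log_G\gamma(1)=\gamma'(0)$.

\medskip
{\bf Step 7.} We prove that $\log_G$ is analytic. Near the identity it is the inverse of $\exp$. A unipotent element of $\GL_n(L)$ has conjugates arbitrarily close to the identity, so $\log_{\GL_n}$ is analytic near every unipotent element. By restriction, the same holds for every linear group.

Let $H$ be the largest connected linear subgroup of $G$, and $Z$ the centre of $G^0$. The homomorphism $H\times Z\to G^0$ is surjective \cite{Ro}, hence a submersion, and $\log_G(hz)=\log_Hh+\log_Zz$. Using a local analytic section, we see that $\log_G$ is analytic near every unipotent element of $H(L)$.

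Now let $x$ be arbitrary, and let $V\subset H$ be the largest vector subgroup of $Z_x$. The quotient $Z_x/V$ has no non-zero homomorphism to a vector group. So $V$ maps onto the unipotent part of the commutative linear group $\Ad(Z_x)$. We can therefore write $x=su$, where $s\in Z_x(L)$, $u\in V(L)$, and $\Ad s$ is the semisimple part of $\Ad x$. Let $C$ be the centralizer of $s$ in $G$, so that $u\in C(L)$. Consider
\[ \Phi:G\times C\to G,\qquad(g,c)\mapsto gscg^{-1}. \]
After a right translation, the image of its differential at $(1,u)$ is $(1-\Ad x)\Lie G+\Lie C$. This is all of $\Lie G$, because $\Lie C=\ker(1-\Ad s)$ and $1-\Ad x$ is invertible on the complement $(1-\Ad s)\Lie G$. Moreover,
\[ \log_G\Phi(g,c)=\Ad(g)(\log_Gs+\log_Gc) \]
is analytic near $(1,u)$. So $\log_G$ is analytic near $x$.

\medskip
Steps 1--7 prove our main result.

\begin{theorem}
Let $K$ be a complete, non-trivially valued non-archimedean field of characteristic zero, and $\lambda:K^*\to K$ a branch. For all almost immediate extensions $L/K$ and all algebraic $L$-groups $G$ there exist $L$-analytic maps
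\[ \log_G:G(L)\to\Lie G \]
with the following properties.
\begin{enumerate}
\item {\bf (Branch)} The restriction of $\log_{\G_m}$ to $K^*$ is $\lambda$.
\item {\bf (Logarithm property)} $\log_G\gamma(1)=\gamma'(0)$ for every arc $\gamma$ in $G$. In particular, $\log_G$ is inverse to $\exp$ near the identity.
\item {\bf (Functoriality)} $\log_H\circ\,u=du\circ\log_G$ for every homomorphism $u:G\to H$ of algebraic $L$-groups.
\item {\bf (Products)} $\log_{G\times H}=(\log_G,\log_H)$, and $\log_G(xy)=\log_Gx+\log_Gy$ whenever $xy=yx$.
\item {\bf (Change of field)} If $\sigma:L\to L'$ is a $K$-embedding of almost immediate extensions and $\sigma G$ is the base change of $G$, then $\log_{\sigma G}(\sigma x)=\sigma\log_G(x)$.
\end{enumerate}
\end{theorem}

Property (4) is a consequence of (3), applied to projections and to the group law of a commutative group. Property (5) covers both inclusions and automorphisms. For $K\subset\C_p$ and commutative $G$ we recover the maps of \cite{Z}, by the uniqueness statement there.

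\section{Uniqueness and the range of ground fields}

\begin{theorem}
Let $K$ and $\lambda$ be as in Theorem 1.

{\rm(a)} The system of maps in Theorem 1 is unique if and only if $k_K$ is algebraic over a finite field and $\dim_\Q\Gamma_K=1$. In that case, properties {\rm(1)--(3)} over a single field $L$ determine the maps over $L$. Otherwise, two systems can differ on an elliptic curve over $K$.

{\rm(b)} Suppose that $\Omega/K$ is an extension of valued fields that is not almost immediate. Then there are no maps $\log_T$, defined for all tori $T$ over all complete fields between $K$ and $\Omega$, that satisfy {\rm(2)} and {\rm(3)}, and satisfy {\rm(5)} for inclusions.
\end{theorem}

In particular, the theorem of \cite{Z} remains true with $\C_p$ replaced by a valued field $\Omega\supset\Q_p$ if and only if $\Omega/\Q_p$ is almost immediate.

\begin{proof}
(a) Suppose that both conditions hold. We adapt the argument of \cite{Z}. Let $\delta$ be the difference of two families over $L$ that satisfy (1)--(3). By (3) and (4) it suffices to consider a connected commutative $G$. Then $\delta$ is a homomorphism that kills $G(L)^+$.

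Let $A$ be the abelian quotient of $G$, uniformized over the completed algebraic closure $\Omega$ of $L$. The group $(N\otimes\Gamma_K)/\val\Lambda$ is torsion because $\dim_\Q\Gamma_K=1$. The group $\cE_k(k_\Omega)$ is torsion too, and $p^ny\to0$ for $y$ in the kernel of reduction. So every point of $A(L)$ has multiples arbitrarily close to $0$. The image of $G(L)^+$ in $A(L)$ is open. Hence every point of $G(L)$ has a multiple in $G(L)^++T_1(L)$, where $T_1$ is the maximal torus of $G$.

For $x\in T_1(L)$, the vector $\val(x)$ is Galois invariant. So some multiple of $x$ has the form $\nu(a)+y$, where $\nu$ is a cocharacter defined over $L$, $a\in K^*$ and $\val(y)=0$. As before, $y\in T_1(L)^+$. Also $\delta(\nu(a))=0$ by (1) and (3). Thus $\delta=0$.

Next suppose that $k_K$ is not algebraic over a finite field. Then some elliptic curve $S$ over $k_K$ has a rational point $s$ of infinite order. Over $\Q$, take the point $(0,0)$ on $y^2+y=x^3-x$. Over $\mathbf F_p(x)$, twist an elliptic curve $S_0/\mathbf F_p$ by the quadratic extension $\mathbf F_p(S_0)/\mathbf F_p(x)$ and take the generic point of $S_0$. Lift $S$ to an elliptic curve $\cE$ over $O_K$, and $s$ to a point $y\in\cP(O_K)$.

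Begin Step 1 by adjoining $y$ to the pair \eqref{initial}, with $(\cE_1,x_1)=(\cE,y)$. A non-zero morphism $\cE\to\cE'$ sends $s$ to a point of infinite order in $\cB'_k$. Elements of \eqref{initial} have zero image in $\cB'_k(k)\otimes\Q$. So $U$ contains only zero morphisms, and $\ell(y)$ can be any $K$-rational vector of $\Lie P$. By \eqref{good}, the logarithm of the image of $y$ in $E(K)$ can be any vector of $\Lie E$.

Finally suppose that $\dim_\Q\Gamma_K\ge2$. Choose $q,z\in K^*$ such that $v(q)>0$ and $v(q),v(z)$ are linearly independent. After multiplying $q$ by a principal unit, we may assume $\lambda(q)\ne0$. On the Tate curve $A=\G_m/q^\Z$, formula \eqref{bad} reads
\[ \log_A(z)=\lambda(z)-\lambda(q)\,\iota(v(z))/\iota(v(q)). \]
Include $v(q)$ and $v(z)$ in the basis $(e_i)$. Doubling $\iota(v(z))$ then changes $\log_A(z)$.

(b) There is $t\in\Omega^*$ such that either $v(t)\notin\Gamma_K$, or $t$ is a unit whose residue is transcendental over $k_K$. Put $r=|t|$. In both cases $|\sum a_it^i|=\max|a_i|r^i$ for $a_i\in K$. Let $M$ be the closure of $K(t)$ in $\Omega$. Suppose that the maps exist, and let $\mu:M^*\to M$ be the logarithm of $\G_m$ over $M$. It is a homomorphism.

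We claim that $\mu$ commutes with every isometric $K$-involution $\sigma$ of $M$. Let $M_0$ be the fixed field of $\sigma$, and $T$ the Weil restriction of $\G_m$ from $M$ to $M_0$. Over $M$ we have $T\cong\G_m^2$. Both $T(M_0)=M^*$ and $\Lie T=M$ are embedded by $x\mapsto(x,\sigma x)$. By (3) and (5), the vector $(\mu(x),\mu(\sigma x))$ lies in $\Lie T$. So $\mu(\sigma x)=\sigma\mu(x)$.

For $b,c\in K$ with $|b|<r$ and $|c|<1/r$, the substitutions
\[ t\mapsto-t,\qquad t\mapsto b-t,\qquad t\mapsto-t/(1+ct) \]
define such involutions, since each sends $t$ into $-t(1+\m_M)$. The group generated by all of them contains $t\mapsto t+b$ and $t\mapsto t/(1+ct)$. With $e=1+bc$ we have
\[
\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\c/e&1\end{pmatrix}\begin{pmatrix}e&0\\0&1/e\end{pmatrix}\begin{pmatrix}1&b/e\\0&1\end{pmatrix}.
\]
So the group also contains $\sigma_a:t\mapsto at$, where $a=e^2$. Take $bc$ small and non-zero. Then $\mu(a)=\log a\ne0$ by (2), and
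\[ \sigma_a\mu(t)-\mu(t)=\mu(at)-\mu(t)=\log a. \]

Choose $f\in K(t)$ with $|\mu(t)-f|<|\log a|$. Then $g=f(at)-f(t)-\log a$ satisfies $|g|<|\log a|$. The Gauss norm of $g$ is a continuous function of the radius, so the same inequality holds at radii slightly smaller than $r$. But on a thin annulus $r-\varepsilon<|t|<r$ where $f$ has no poles, the Laurent series of $g$ has constant term $-\log a$. Its Gauss norms there are at least $|\log a|$, a contradiction.
\end{proof}

\section{N\'eron pairings}

For $K\subset\C_p$, Zarhin \cite[\S2]{Z} recovered N\'eron pairings as differences of two logarithms. Over a general $K$ the pairing is real valued, and we obtain it by specializing such a difference.

Let $G$ be an extension of an abelian $K$-variety $A$ by $\G_m$. It is the complement of the zero section in a line bundle on $A$. Let $\Omega$ be the completed algebraic closure of $K$. The \emph{canonical local height} is the unique homomorphism $h:G(\Omega)\to\R$ that extends $v$ on $\Omega^*$ and for which $e^{-h}$ is a bounded metric on this bundle. Let $s$ be a rational section with divisor $\Delta$, and let $\sum n_x x$ be a zero-cycle of degree zero supported in $A(K)\setminus|\Delta|$. Their N\'eron pairing \cite{N}, normalized to be $\sum n_xv(f(x))$ for $\Delta=\operatorname{div}f$, equals $\sum n_xh(s(x))$; see \cite[\S2]{Z}.

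The branch $\lambda'=\lambda+\iota\circ v$ agrees with $\lambda$ on $O_K^*$. So we may use the same $\ell$ and $\iota$ to construct logarithms $\log'$ for $\lambda'$. Put $\per_G=\log'_G-\log_G$. Let $R\subset K$ be the ring of values at $(\iota(e_i))$ of the rational functions over $\Q$ that are defined at $(e_i)$. Substituting $e_i$ for $\iota(e_i)$ gives a ring homomorphism $\ev:R\to\R$.

\begin{proposition}
The map $\per_G$ takes its values in $R\subset K=\Lie\G_m$, and $\ev\circ\per_G=h$. Hence the N\'eron pairing equals $\ev\bigl(\sum n_x\per_G(s(x))\bigr)$.
\end{proposition}

\begin{proof}
The cocharacter group of the torus of $\wt G$ fits into an exact sequence $0\to\Z\to\wt N\to N\to0$. By \eqref{good}, the two logarithms of $\wt G$ differ by $\tau=(1\otimes\iota)\val:\wt G(\Omega)\to\wt N\otimes K$. Let $(m_i)$ be a basis of $\Lambda$, and write $\rho(\tilde x)=\sum c_im_i$. Cramer's rule shows that $c_i\in R$. By \eqref{bad},
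\[ \per_G(x)=\tau(\tilde x)-\sum c_i\tau(m_i)\in\wt N\otimes R. \]
Its image in $N\otimes R$ is zero by the definition of $\rho$, so it lies in $R$. Applying $\ev$, we get the class of $\val(\tilde x)$ in $(\wt N\otimes\R)/(\R\cdot\val\Lambda)=\R$. This class is additive in $x$ and equals $v$ on $\Omega^*$. It extends continuously to $G^\an$, because $\val$ extends continuously to $\wt G^\an$. So it defines a continuous metric, which is bounded since $A^\an$ is compact. It is therefore equal to $h$.
\end{proof}

\section{Integrals of closed forms}

The definition of \cite[\S4]{Z} now applies over every almost immediate extension $L$ of any valued field $K$. Let $X$ be a smooth geometrically connected $L$-variety and $\omega$ a closed regular $1$-form on $X$. Let $\Omega$ be the completed algebraic closure of $L$. By \cite[Satz 5]{FW}, there are a commutative algebraic $\Omega$-group $G$, a morphism $f:X_\Omega\to G$ and an invariant form $\omega_\inv$ on $G$ with $f^*\omega_\inv=\omega$. For $x,y\in X(L)$ put
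\[ \int_x^y\omega=\omega_\inv\bigl(\log_Gf(y)-\log_Gf(x)\bigr). \]

This does not depend on $(G,f,\omega_\inv)$. By taking the product of two choices, it is enough to show that the right side vanishes when $\omega=0$. We may assume $f(x)=0$. Let $H$ be the algebraic subgroup generated by $f(X_\Omega)$. For large $n$ the sum map $X_\Omega^n\to H$ is dominant, and it pulls $\omega_\inv$ back to zero. As the characteristic is zero, $\omega_\inv$ vanishes on $\Lie H$. By functoriality $\log_Gf(y)\in\Lie H$, which proves the assertion.

Property (5) of Theorem 1 now shows that the integral is Galois invariant, so it lies in $L$, and that it commutes with $K$-embeddings. It is $L$-linear in $\omega$, additive in the end points, and compatible with pull-back by arbitrary morphisms. As a function of $y$ it is analytic, with differential $\omega$. Finally, for $z\in K^*$ we have $\int_1^z dt/t=\lambda(z)$.

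\end{document}
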